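\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\Hom{\mathsf{Hom}}
\def\Ret{\mathsf{Ret}}
\def\Aut{\mathsf{Aut}}
\def\SAT{\#_p\mathsf{SAT}}
\newcommand{\BIS}[2]{\#_p BIS_{#1,#2}}
\newcommand{\phom}[1]{\#_p\mathsf{GraphHom}(#1)}
\newcommand{\pret}[1]{\#_p\mathsf{Ret}(#1)}
\let\gm=\gamma
\let\ld=\lambda
\let\vf=\varphi

\newcommand{\prob}[3]{
\begin{description}\setlength{\itemsep}{0pt}\setlength{\parskip}{0pt}
\item[Name:] #1
\item[Input:] #2
\item[Output:] #3
\end{description}}

\begin{document}

\title{Counting Homomorphisms to Square-Free Graphs\\ Modulo a Prime: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Counting homomorphisms to a fixed graph $H$ can become easier when the answer is needed only modulo a prime $p$, because symmetries of $H$ cause cancellation. Kazeminia and Bulatov showed that if $H$ has no 4-cycle, the problem is $\#_p$P-complete unless only stars remain after these symmetries are removed. Their reduction combines vertex gadgets with edge gadgets, treats four cases according to the degrees in $H$, and relies on two theorems of G\"obel, Lagodzinski and Seidel. We give a proof without edge gadgets. It works on a single edge of $H$ and uses one construction, a ladder, which is closed if $H$ has a cycle and open otherwise. We also prove each of the two auxiliary theorems in less than a page, so the only complexity result we assume is the parsimonious Cook--Levin theorem.
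\end{abstract}

\section{Introduction}

Proper colourings, independent sets and the configurations of many spin systems can all be described as graph homomorphisms, that is, as maps between vertex sets that take edges to edges. Each target graph $H$ thus gives a decision problem and a counting problem about homomorphisms from an input graph $G$ to $H$. The decision problems were classified by Hell and Ne\v{s}et\v{r}il~\cite{HN}, and the counting problems by Dyer and Greenhill~\cite{DG}. For a loopless $H$, exact counting takes polynomial time if all components of $H$ are complete bipartite, and is \#P-complete otherwise.

Our subject is the problem $\phom H$ of counting these homomorphisms modulo a prime $p$. Faben and Jerrum~\cite{FJ} showed that it depends only on an induced subgraph $H^{*p}$ of $H$, described below, and classified it for trees when $p=2$. G\"obel, Goldberg and Richerby did so for cactus graphs~\cite{GGRcactus} and for \emph{square-free} graphs, those with no 4-cycle as a subgraph~\cite{GGRsquare}, again when $p=2$. For all primes, trees were settled by G\"obel, Lagodzinski and Seidel~\cite{GLS}, and square-free graphs by Kazeminia and Bulatov~\cite{KB}. Further classes were treated by Focke et al.~\cite{FGRZ} and Lagodzinski et al.~\cite{LGCF}. Finally, Bulatov and Kazeminia~\cite{BK} classified all graphs, by a considerably longer argument involving automorphisms of direct powers.

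In this paper we give a short, self-contained proof of the theorem of~\cite{KB}. A \emph{star} is a graph $K_{1,n}$ with $n\ge0$.

\begin{theorem}[\cite{KB}]\label{the:main}
Let $p$ be a prime and let $H$ be square-free or, more generally, such that $H^{*p}$ is square-free. If every component of $H^{*p}$ is a star, then $\phom H$ is solvable in polynomial time. Otherwise it is $\#_p$P-complete.
\end{theorem}

In~\cite{KB} the condition reads ``$H^{*p}$ is a star''. This is the same condition when $H^{*p}$ is connected, and it has to be understood componentwise when $H^{*p}$ is disconnected or has no vertices. For example, if $H$ consists of three internally disjoint paths of length three with common ends, then $H^{*3}$ is a pair of isolated vertices and the problem is easy.

To define $H^{*p}$, suppose that $H$ has an automorphism $\pi$ of order $p$. Composition with $\pi$ permutes the homomorphisms from $G$ to $H$. It fixes those whose image consists of fixed points of $\pi$, and splits the others into orbits of size $p$. So the count modulo $p$ does not change if we replace $H$ by the subgraph induced by the fixed points of $\pi$. We repeat this until the graph is \emph{$p$-rigid}, that is, has no automorphism of order $p$, and call the result $H^{*p}$. (It is unique up to isomorphism~\cite{FJ}, but our proof does not use this.) We have shown the following.

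\begin{lemma}[\cite{FJ}]\label{lem:reduced}
$H^{*p}$ is a $p$-rigid induced subgraph of $H$, and every graph $G$ has the same number of homomorphisms to $H$ and to $H^{*p}$ modulo $p$.
\end{lemma}

The algorithmic part of Theorem~\ref{the:main} follows. A connected bipartite graph with parts of sizes $a$ and $b$ has $n^a+n^b$ homomorphisms to $K_{1,n}$ (with $0^0=1$), and a nonbipartite graph has none. These numbers are added over the components of $H^{*p}$, and the sums are multiplied over the components of $G$.

For hardness we use, as in \cite{GLS,KB}, weighted independent sets. For integers $\ld_1,\ld_2$ and a bipartite graph $G$ with parts $V_L,V_R$, put
\[
Z_{\ld_1,\ld_2}(G)=\sum_{I\text{ independent in }G}\ld_1^{|I\cap V_L|}\ld_2^{|I\cap V_R|}.
\]

\prob{$\BIS{\ld_1}{\ld_2}$}{a graph $G$ with a bipartition $(V_L,V_R)$}{$Z_{\ld_1,\ld_2}(G)\bmod p$.}

\begin{theorem}[\cite{KB}]\label{the:technical}
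If $H^{*p}$ is square-free and has a component that is not a star, then $\BIS{\ld_1}{\ld_2}$ reduces in polynomial time to $\phom H$ for some $\ld_1,\ld_2\not\equiv0\pmod p$.
\end{theorem}

The difficulty lies in making the weights nonzero. If $\alpha\beta$ is an edge of a square-free graph, the homomorphisms that send $V_L$ to neighbours of $\alpha$ and $V_R$ to neighbours of $\beta$ count independent sets with weights $\deg(\alpha)-1$ and $\deg(\beta)-1$. These weights may vanish modulo $p$. The proof in~\cite{KB} therefore looks for vertices of suitable degree, which may be far apart, may coincide, or may not exist. This leads to four cases. In each of them the edges of $G$ are replaced by gadgets, and seven conditions on the gadgets are verified.

We keep the edge $\alpha\beta$ and the edges of $G$, and repair each of the two weights separately. This becomes possible once we drop the requirement of~\cite{KB} that a vertex gadget count every permitted image once modulo $p$. Only the total count matters. A gadget that follows a cycle through $\alpha\beta$ has weight $1$. A gadget that follows a path away from $\alpha\beta$ has weight equal to the sum of $\deg(\gm)-1$ along the path, so we simply stop it at the first nonzero term.

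Several ingredients come from earlier work. The cycle gadget is that of~\cite{KB}, where it is used together with an edge gadget, and only if all degrees are $1$ modulo $p$. Hardness was later derived from cycles in greater generality for $p=2$ in~\cite{FGRZ}, which also shortens the proof of~\cite{GGRsquare}, and for bipartite graphs in~\cite{LGCF}. These are the arguments closest to ours, and we claim no novelty for the cycle case. The path gadget occurs as an edge gadget in~\cite{GGRsquare,KB}, and the argument that finds a suitable degree next to the leaves of a tree is the one used in~\cite{GLS,KB}. Our contributions are the use of the path as a vertex gadget, which removes edge gadgets from the entire proof, and a short treatment of $\BIS{\ld_1}{\ld_2}$ that handles all primes and weights by one $2\times2$ matrix identity. Sources for the auxiliary arguments are given in Section~\ref{sec:auxiliary}.

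\section{Preliminaries}

\textbf{Graphs.}
Graphs are finite and simple. Vertices of $H$ are written as Greek letters, $N(\alpha)$ is the neighbourhood of $\alpha$ in $H$, and $\deg(\alpha)=|N(\alpha)|$. We write $[k]$ for $\{1,\dots,k\}$.

\textbf{Homomorphisms and retractions.}
We write $\Hom(G,H)$ for the set of homomorphisms from $G$ to $H$, and $\Aut(H)$ for the automorphism group of $H$. If $H$ is an induced subgraph of $G$, a \emph{retraction} of $G$ is a homomorphism from $G$ to $H$ that fixes each vertex of $H$. The set of retractions is $\Ret(G,H)$. Retractions take the place of the pinning functions of~\cite{KB}.

\prob{$\pret H$}{a graph $G$ with a specified induced copy of $H$}{$|\Ret(G,H)|\bmod p$.}

\textbf{Counting complexity classes.}
The class $\#_p$P consists of the functions $f\bmod p$ with $f\in\#$P, so it contains $\phom H$. Hardness refers to polynomial time Turing reductions, written $\le_T$. The problem $\SAT$ asks for the number of satisfying assignments of a CNF formula modulo $p$. It is $\#_p$P-complete, because the Cook--Levin reduction can be made to preserve the number of solutions; see~\cite{Valiant,Faben}.

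\section{Outline of the proof}

Fix a prime $p$. The hardness part of Theorem~\ref{the:main} and Theorem~\ref{the:technical} both follow from the chain
\[
\SAT\le_T\BIS{\ld_1}{\ld_2}\le_T\pret{H^{*p}}\le_T\phom{H^{*p}},
\]
since by Lemma~\ref{lem:reduced} the last problem is the same function as $\phom H$. The middle step is the main one, and Sections~\ref{sec:gadgets} and~\ref{sec:cases} prove it.

\begin{theorem}\label{the:middle}
If $H$ is square-free and $p$-rigid, and has a component that is not a star, then $\BIS{\ld_1}{\ld_2}\le_T\pret H$ for some $\ld_1,\ld_2\not\equiv0\pmod p$.
\end{theorem}

The outer steps correspond to the two results that \cite{KB} quotes from~\cite{GLS}. We prove them in Section~\ref{sec:auxiliary}.

\begin{theorem}[\cite{GLS}]\label{the:pinning}
If $H$ is $p$-rigid, then $\pret H\le_T\phom H$.
\end{theorem}

\begin{theorem}[\cite{GLS}]\label{the:bis}
If $\ld_1,\ld_2\not\equiv0\pmod p$, then $\SAT\le_T\BIS{\ld_1}{\ld_2}$.
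\end{theorem}

\section{Hardness gadgets}\label{sec:gadgets}

In this section and the next, $H$ is square-free. We use this assumption only through the following lemma.

\begin{lemma}\label{lem:square}
Let $\alpha\beta$ be an edge of $H$, and let $\xi\in N(\alpha)$ and $\eta\in N(\beta)$. Then $\xi\eta$ is an edge if and only if $\xi=\beta$ or $\eta=\alpha$.
\end{lemma}

\begin{proof}
If $\xi=\beta$ or $\eta=\alpha$, then $\xi\eta$ is an edge by assumption. Otherwise an edge $\xi\eta$ would complete the 4-cycle $\alpha\xi\eta\beta$.
\end{proof}

\begin{definition}[Hardness gadget]
Let $\alpha\beta$ be an edge of $H$. An \emph{$(\alpha,\beta)$-gadget} is a graph $J$ containing $H$ as an induced subgraph, with a \emph{root} that lies outside $H$ and is adjacent to $\alpha$, such that exactly one retraction of $J$ maps the root to $\beta$. The number of all other retractions of $J$ is its \emph{weight}.
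\end{definition}

\begin{lemma}\label{lem:gadgets}
If there are an $(\alpha,\beta)$-gadget $J_L$ of weight $\ld_1$ and a $(\beta,\alpha)$-gadget $J_R$ of weight $\ld_2$, then $\BIS{\ld_1}{\ld_2}\le_T\pret H$.
\end{lemma}

\begin{proof}
Given $G$ with bipartition $(V_L,V_R)$, form $G'$ by making each $x\in V_L$ the root of a copy of $J_L$ and each $y\in V_R$ the root of a copy of $J_R$. The copies share $H$ and are otherwise disjoint. The edges of $G$ are kept.

Choose a retraction of every copy, let $\vf$ be their union, and put
\[
I=\{x\in V_L:\vf(x)\ne\beta\}\cup\{y\in V_R:\vf(y)\ne\alpha\}.
\]
Each set $I\subseteq V(G)$ arises from exactly $\ld_1^{|I\cap V_L|}\ld_2^{|I\cap V_R|}$ choices. As $\vf(V_L)\subseteq N(\alpha)$ and $\vf(V_R)\subseteq N(\beta)$, Lemma~\ref{lem:square} shows that $\vf$ preserves an edge of $G$ if and only if at least one of its ends is outside $I$. So $\vf$ is a retraction of $G'$ exactly when $I$ is independent, and $|\Ret(G',H)|=Z_{\ld_1,\ld_2}(G)$.
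\end{proof}

\section{The hardness of $\pret H$}\label{sec:cases}

Let $\gm_0\gm_1\cdots\gm_{k+1}$ be a walk in $H$ with $k\ge1$, $\gm_0=\beta$, $\gm_1=\alpha$, and $\gm_{i-1}\ne\gm_{i+1}$ for all $i\in[k]$. Its \emph{ladder} is obtained from $H$ by adding a new path $v_1\cdots v_k$ and the edges $v_i\gm_i$, $i\in[k]$. The root is $v_1$; see Fig.~\ref{fig:ladder}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={inner sep=2pt}]
\node (g0) at (0,0) {$\gm_0=\beta$};
\node (g1) at (2,0) {$\gm_1=\alpha$};
\node (g2) at (3.7,0) {$\gm_2$};
\node (g3) at (5.2,0) {$\cdots$};
\node (g4) at (6.7,0) {$\gm_k$};
\node (g5) at (8.3,0) {$\gm_{k+1}$};
\node (v1) at (2,1) {$v_1$};
\node (v2) at (3.7,1) {$v_2$};
\node (v3) at (5.2,1) {$\cdots$};
\node (v4) at (6.7,1) {$v_k$};
\draw[very thick] (g0)--(g1)--(g2)--(g3)--(g4)--(g5);
\draw (v1)--(v2)--(v3)--(v4);
\draw (v1)--(g1) (v2)--(g2) (v4)--(g4);
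\draw[dashed] (v1) to[bend left=22] (v4);
\end{tikzpicture}
\caption{A ladder. Thick edges belong to $H$. The dashed edge is added in Case~1, where $\gm_k=\gm_0$ and $\gm_{k+1}=\gm_1$.}
\label{fig:ladder}
\end{figure}

To specify a retraction we choose an image in $N(\gm_i)$ for each $v_i$. Call $v_i$ \emph{forward} if its image is $\gm_{i+1}$, and \emph{backward} if its image is $\gm_{i-1}$. No vertex is both. By Lemma~\ref{lem:square} applied to the edge $\gm_i\gm_{i+1}$,
\begin{equation}\label{eq:rule}
v_iv_{i+1}\text{ is preserved}\iff v_i\text{ is forward or }v_{i+1}\text{ is backward}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{the:middle}]
We choose an edge $\alpha\beta$ and construct an $(\alpha,\beta)$-gadget whose weight is nonzero modulo $p$. The property we require of the edge is symmetric in $\alpha$ and $\beta$. The same construction therefore gives such a $(\beta,\alpha)$-gadget, and Lemma~\ref{lem:gadgets} applies.

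\smallskip\noindent
\textsc{Case 1.} $H$ contains a cycle.

\smallskip
Let $\alpha\beta$ be any edge that lies on a cycle. List the vertices of the cycle as $\gm_1=\alpha,\gm_2,\dots,\gm_k=\beta$, and read indices modulo $k\ge3$. Take the ladder of $\gm_0\cdots\gm_{k+1}$ and add the edge $v_kv_1$, for which \eqref{eq:rule} holds as well.

Making all $v_i$ forward gives a retraction, and so does making them all backward. There are no others: if some $v_i$ is not forward, then $v_{i+1}$ is backward, hence not forward, and continuing around the cycle we find that all vertices are backward. Only the second retraction maps $v_1$ to $\beta$. We have a gadget of weight $1$.

\smallskip\noindent
\textsc{Case 2.} $H$ is a forest.

\smallskip
A tree that is not a star has an edge $\alpha\beta$ neither of whose ends is a leaf. Let $\gm_0\gm_1\cdots\gm_{m+1}$ be a longest path that begins with $\beta,\alpha$; then $m\ge1$. Since $H$ has no cycles, maximality implies that all neighbours of $\gm_m$ except $\gm_{m-1}$ are leaves. There is at least one such leaf. There are fewer than $p$, because permuting $p$ of them cyclically would give an automorphism of order $p$. Hence $\deg(\gm_m)\not\equiv1\pmod p$. Let $k\in[m]$ be the least index with $\deg(\gm_k)\not\equiv1\pmod p$, and take the ladder of $\gm_0\cdots\gm_{k+1}$.

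In one retraction all $v_i$ are backward, and it maps $v_1$ to $\beta$. In any other retraction let $v_j$ be the last vertex that is not backward. By \eqref{eq:rule} the vertices $v_{j-1},\dots,v_1$ are, in turn, forced to be forward. In particular $v_1$ is not backward, so it is not mapped to $\beta$. Conversely, if the vertices before $v_j$ are forward and those after it are backward, then \eqref{eq:rule} permits each of the $\deg(\gm_j)-1$ images of $v_j$ other than $\gm_{j-1}$. Thus the ladder is a gadget of weight
\[
\sum_{j=1}^k\bigl(\deg(\gm_j)-1\bigr)\equiv\deg(\gm_k)-1\not\equiv0\pmod p.\qedhere
\]
\end{proof}

\section{The auxiliary reductions}\label{sec:auxiliary}

\subsection{Pinning}

The argument below is the one used for adding constants in~\cite{BD,BK}, with inclusion--exclusion in place of M\"obius inversion over partitions.

\begin{proof}[Proof of Theorem~\ref{the:pinning}]
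Let $G$ contain $H$ as an induced subgraph. For a set $F$ of 2-element subsets of $V(H)$, let $n_F$ be the number of $\vf\in\Hom(G,H)$ that are constant on each member of $F$. Identify in $G$ the two vertices of each member of $F$, merging parallel edges. If a loop appears, then $n_F=0$. Otherwise one oracle call on the resulting graph gives $n_F\bmod p$. The number of sets $F$ depends only on $H$.

By inclusion--exclusion, $\sum_F(-1)^{|F|}n_F$ counts the homomorphisms that are injective on $V(H)$. An injective homomorphism of the finite graph $H$ to itself is an automorphism. So these homomorphisms are exactly the maps $\pi\circ\rho$ with $\pi\in\Aut(H)$ and $\rho\in\Ret(G,H)$, and such a map determines $\pi$ and $\rho$. Therefore
\[
\sum_F(-1)^{|F|}n_F=|\Aut(H)|\cdot|\Ret(G,H)|.
\]
As $\Aut(H)$ has no element of order $p$, Cauchy's theorem shows that $|\Aut(H)|$ is invertible modulo $p$, and we can divide by it.
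\end{proof}

\subsection{Weighted independent sets}

We first handle the weights $\ld_1=\ld_2=-1$, by a bipartite variant of the triangle constructions of Faben~\cite{Faben} and of Roune and S\'aenz-de-Cabez\'on~\cite{RS}. We then simulate the weight $-1$. The reductions in~\cite{Faben,GLS} obtain their cancellations from specially designed bipartite gadgets. We use pendant paths, a device familiar from exact counting (see, e.g., \cite{Vadhan}).

\begin{proof}[Proof of Theorem~\ref{the:bis}]
Let $\Phi$ be a CNF formula in variables $x_1,\dots,x_m$. Let $V_L$ be the union of the triples $\{x_i,\bar x_i,z_i\}$, $i\in[m]$, where the $z_i$ are new symbols. Let $V_R$ have a vertex for each clause, viewed as a set of literals, and a vertex for each 2-element subset of each triple. Joining every vertex of $V_R$ to the elements of its set gives a bipartite graph $G$.

\smallskip\noindent
\textsc{Claim 1.} $Z_{-1,-1}(G)$ is the number of satisfying assignments of $\Phi$.

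\smallskip
Fix $A\subseteq V_L$. The independent sets $I$ with $I\cap V_L=A$ are obtained by adding to $A$ any set of vertices of $V_R$ that have no neighbour in $A$. Their signs cancel unless there are no such vertices. So $Z_{-1,-1}(G)$ is the sum of $(-1)^{|A|}$ over the sets $A$ that meet every clause and contain at least two elements of every triple.

Among these sets, the ones containing both $x_i$ and $\bar x_i$ for some $i$ cancel in pairs: add or remove $z_i$ for the least such $i$. Each remaining set consists of all the $z_i$ and one literal of each variable, and meets every clause. These sets correspond bijectively to the satisfying assignments, and each has sign $(-1)^{2m}=1$. This proves Claim~1.

\smallskip
Let $n$ be the order of the group $\mathrm{GL}_2(\mathbb F_p)$. Form $G'$ by making each vertex of $G$ an end of its own path on $2(n-1)$ vertices, and extend the bipartition to $G'$.

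\smallskip\noindent
\textsc{Claim 2.} In $\mathbb F_p$ we have $Z_{\ld_1,\ld_2}(G')=\ld_2^{-|V_L|}\ld_1^{-|V_R|}Z_{-1,-1}(G)$.

\smallskip
With a vertex-weighted path ending at $r$ associate the vector $\binom ab$, where $a$ and $b$ are the total weights of its independent sets that avoid $r$ and that contain $r$, respectively. The empty path has vector $\binom10$. Appending a new end of weight $\ld$ multiplies the vector by
\[
T_\ld=\begin{pmatrix}1&1\\ \ld&0\end{pmatrix}.
\]
The matrix $M=T_{\ld_1}T_{\ld_2}$ has determinant $\ld_1\ld_2\ne0$, so $M^{n-1}=M^{-1}$. Since $M\binom{1}{-1}=\ld_2\binom10$, the path ending at a vertex of $V_L$ has vector
\[
M^{n-1}\binom10=\ld_2^{-1}\binom{1}{-1}.
\]
Symmetrically, the path ending at a vertex of $V_R$ has vector $\ld_1^{-1}\binom1{-1}$. Hence the independent sets of $G'$ that meet $V(G)$ in a given independent set $I$ have total weight $\ld_2^{-|V_L|}\ld_1^{-|V_R|}(-1)^{|I|}$. Summing over $I$ proves Claim~2.

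\smallskip
As $n$ is a constant, $G'$ can be built in polynomial time. By the two claims, $\Phi$ has $\ld_2^{|V_L|}\ld_1^{|V_R|}Z_{\ld_1,\ld_2}(G')$ satisfying assignments modulo $p$.
\end{proof}

\end{document}
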